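\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[QUANTUM PRINCIPAL BUNDLES]{QUANTUM PRINCIPAL BUNDLES WITH MATRIX POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free actions of a compact quantum group whose orbit space is a classical
manifold are studied without assuming local triviality. Such an action is shown
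to be locally trivial, and to be classified by a classical principal bundle, as
soon as the total space has finite-dimensional representations over almost every
point of the base. The sets of points which suffice are determined exactly. The
proof rests on a finiteness theorem: a compact matrix quantum group has only
finitely many torsors with a representation of a given dimension. When a fibre
carries a tracial state, local triviality is shown to depend only on the
abstract algebras of the fibres. An explicit example shows that this fails
without a trace.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In classical geometry local triviality comes for free, since every smooth free
action of a compact Lie group is a principal bundle. For noncommutative total
spaces it is a real restriction, even over a classical base. A family of
noncommutative tori with a varying parameter carries a free action of
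$\mathbb T^2$, and its fibres change from point to point.

\DJ ur\dj evi\'c \cite{D1} took local triviality as an axiom. For a compact
matrix quantum group $G$ and a compact manifold $M$, he proved that the
resulting quantum principal $G$-bundles over $M$ correspond to classical
principal bundles for the group $G_{cl}$ of classical points of $G$. A
$C^*$-algebraic version is due to Budzy\'nski and Kondracki \cite{BK}.

The later theory \cite{D2,BDH,SW} retains only the freeness of the action. The
possible fibres, called torsors or Galois objects, then correspond to unitary
fibre functors \cite{BDV}, and they come in continuous families. These families
are understood for special structure groups: for tori \cite{ENO}, for
$q$-deformed Lie groups when the classical dimensions are preserved \cite{NY},
and for finite quantum groups, which have finitely many torsors by Ocneanu
rigidity \cite{EtNO}.

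We show that, for every compact quantum group, the axiom can be replaced by a
pointwise condition which does not mention the action. A \emph{matrix point}
over $x\in M$ is a finite-dimensional $*$-representation of the total space in
which functions on $M$ act by their value at $x$. If $M$ is connected and matrix
points exist over almost every $x$, then the action is locally trivial and is
associated to a classical principal bundle. If there is also a single classical
point, it is one of the bundles of \cite{D1}. We assume neither that the base is
central nor that a $C^*$-completion exists.

Here is the plan of the paper.

\smallskip
Section 2 describes a free action as a family of torsors, and each torsor by a
system of tensors. This is a concrete form of material from \cite{D2,BDV}.

Section 3 contains the main step. A compact matrix quantum group has only
finitely many torsors with a $*$-representation of a given finite dimension
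(Theorem~\ref{thm:finite}). Such torsors were described by Verdon \cite{V} in
terms of Frobenius algebras, but to our knowledge their finiteness is new. For a
finite quantum group every torsor is of this kind, and we recover Ocneanu
rigidity for unitary fibre functors. From \cite{EtNO} we borrow the idea of
removing a deformation by a trace and then counting components of a variety.
Here the trace comes from the representation of the torsor, so the quantum group
need not be finite, coamenable or of Kac type.

Section 4 gives the classification (Theorem~\ref{thm:main}), which contains the
correspondence of \cite{D1} as Corollary~\ref{cor:classical}. Two further
results follow. For a matrix group, a free action on a type I $C^*$-algebra with
connected central base is locally trivial (Theorem~\ref{thm:typeI}). If one
fibre has a tracial state, then local triviality is equivalent to the fibres
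being isomorphic as abstract $*$-algebras (Theorem~\ref{thm:abstract}).

Section 5 shows that these statements are sharp. The class of subsets of $M$
allowed in Theorem~\ref{thm:main} cannot be enlarged by a single set. The trace
in Theorem~\ref{thm:abstract} cannot be dropped: there is a free action over the
circle which is trivial as a bundle of $*$-algebras but is not locally trivial.
We do not treat finite-dimensional representations which are not scalar on the
base. They are a separate matter only when the base is not central.

The appendix passes from matrix groups to arbitrary compact quantum groups.

\smallskip
Our notation is close to that of \cite{D1}; see \cite{NT} for general facts. We
write $\A$ for the Hopf $*$-algebra of polynomial functions on $G$, $\phi$ for
its coproduct, $\epsilon$ for the counit and $h$ for the Haar state.
Representations of $G$ are unitary matrices $u$ over $\A$ with
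$\phi(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. Algebras and homomorphisms are
unital, and traces satisfy $\tau(1)=1$.

For a matrix $w$ over a $*$-algebra, $w^t$ is the transpose,
$\bar w=(w_{ij}^*)$ and $w^*=\bar w^t$. The matrix $w\otimes w'$ has entries
$w_{ij}w'_{kl}$. The group $G$ is of Kac type if $\bar u$ is unitary for every
representation $u$. Inside $\B\otimes\A$ we regard $\B$ and $\A$ as commuting
subalgebras. Finally, $M$ is a compact connected smooth manifold and $S(M)$ is
its algebra of complex smooth functions.

\section{Structure of Principal Spaces}

We start from the general notion of \cite{D2}, with a classical base.

\begin{defn}
A \emph{principal $G$-space} over $M$ is a triple $P=(\B,i,F)$, where $\B$ is a
$*$-algebra and $i\colon S(M)\to\B$, $F\colon\B\to\B\otimes\A$ are
$*$-homomorphisms with the following properties.

\smallskip
(\emph{ps1}) $(F\otimes\id)F=(\id\otimes\phi)F$ and $(\id\otimes\epsilon)F=\id$.

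\smallskip
(\emph{ps2}) The map $i$ is injective, with image $\{b:F(b)=b\otimes1\}$.

\smallskip
(\emph{ps3}) The elements $(b\otimes1)F(c)$ span $\B\otimes\A$.
\end{defn}

We identify $S(M)$ with its image. Isomorphisms of principal spaces are
equivariant $*$-isomorphisms which fix $S(M)$ pointwise.

\begin{defn}
A \emph{matrix point} of $P$ over $x\in M$ is a $*$-homomorphism
$\pi\colon\B\to M_n(\C)$, $n\geq1$, with $\pi(f)=f(x)1$ for all $f\in S(M)$. It
is a \emph{classical point} if $n=1$. The set of all $x$ which carry a matrix
point is denoted by $M_P$.
\end{defn}

For a representation $u$ of dimension $d_u$, let $E_u$ be the space of
\emph{multiplets}, that is, of rows $b\in\B^{d_u}$ with $F(b)=bu$. Complete
reducibility gives
\begin{equation}\label{PW}
\B\cong\bigoplus_{v\in\Irr G}E_v\otimes\C^{d_v},
\end{equation}
where $b\otimes\delta_j$ corresponds to the entry $b_j$. For $b,c\in E_u$ the
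element $bc^*=\sum_jb_jc_j^*$ is invariant, so it lies in $S(M)$.

\begin{lem}\label{lem:dual}
Given (ps1), property (ps3) holds iff for each $u$ there are finitely many
$b^\alpha,c^\alpha\in E_u$ with
\begin{equation}\label{dual}
\sum_\alpha(c^\alpha)^*b^\alpha=1_{d_u}.
\end{equation}
\end{lem}
\begin{proof}
Equation \eqref{dual} gives $\sum(c^\alpha)^*F(b^\alpha)=u$, which implies
(\emph{ps3}). For the converse we may assume $u$ irreducible. Write
$1\otimes u_{k1}$ as a sum of terms $(p\otimes1)F(q)$, where each $q$ is an
entry of a multiplet in \eqref{PW}, and compare the coefficients of $u_{i1}$.
Doing this for all $k$, we obtain columns $p^\alpha\in\B^{d_u}$ and multiplets
$b^\alpha\in E_u$ with $\sum p^\alpha b^\alpha=1$. Applying $F$ and conjugating
by $u$ gives $\sum uF(p^\alpha)b^\alpha=1$. Hence \eqref{dual} holds with
$$c^\alpha=(\id\otimes h)\bigl(F(p^\alpha)^*u^*\bigr).$$
The invariance of $h$ shows that $c^\alpha\in E_u$.
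\end{proof}

By \eqref{dual}, every $b\in E_u$ satisfies
$b=\sum_\alpha\bigl(b(c^\alpha)^*\bigr)b^\alpha$. Thus $E_u$ is a finitely
generated projective left $S(M)$-module, that is, the module of sections of a
vector bundle. The same formula shows that the Hermitian form $bc^*$ is
nondegenerate on each fibre $E_u(x)$.

\begin{defn}
The space $P$ is \emph{fibred} if $S(M)$ is central in $\B$ and all these forms
are positive definite. A \emph{torsor} is a fibred principal space over a point.
\end{defn}

\begin{lem}\label{lem:fibred}
If $M_P$ is dense in $M$, then $P$ is fibred.
\end{lem}
\begin{proof}
If $\pi$ is a matrix point over $x$, then $(bb^*)(x)1=\pi(b)\pi(b)^*\geq0$. So
the forms are positive semidefinite on a dense set, hence everywhere, and being
nondegenerate they are positive definite. For $f\in S(M)$ and $b\in E_u$, the
multiplet $e=fb-bf$ is annihilated by all matrix points. Therefore $ee^*$
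vanishes on $M_P$, and $e=0$.
\end{proof}

Let $P$ be fibred, and let $\mathfrak m_x\subset S(M)$ be the ideal of $x$. The
\emph{fibre} $\B_x=\B/\mathfrak m_x\B$ is a torsor with multiplet spaces
$E_u(x)$. Matrix points over $x$ are its finite-dimensional $*$-representations.

\begin{defn}
A fibred space is \emph{locally trivial}, with \emph{typical fibre} $Z$, if near
each point there are isomorphisms of torsors $Z\to\B_x$ whose action on every
multiplet space depends smoothly on $x$.
\end{defn}

Such a family identifies the restriction of $\B$ to an open set $U$ with
$S(U)\otimes Z$. For $Z=\A$ it is a local trivialization in the sense of
\cite{D1}.

We turn to a single torsor $Z$. A \emph{frame} for $u$ is an $r\times d_u$
matrix $w$ over $Z$ whose rows form an orthonormal basis of $E_u$. It is
unitary. Indeed, $ww^*=1$, while \eqref{dual} gives $w^*Nw=1$ for a scalar
matrix $N$, which forces $N=1$. Conversely, a unitary $w$ with $F(w)=wu$ is a
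frame, because $b=(bw^*)w$ for all $b\in E_u$. In particular $w^{\otimes k}$ is
a frame for $u^{\otimes k}$. Two frames differ by left multiplication by an
element of $U(r)$.

For the rest of this section and in Section 3, $G$ is a matrix group. We fix a
self-conjugate representation $u$, of dimension $d$, whose entries generate
$\A$. Every irreducible representation occurs in some $u^{\otimes k}$, so the
entries of the matrices $w^{\otimes k}$ span $Z$. Let $\Mor(k,l)$ be the space
of scalar matrices $T$ with $Tu^{\otimes k}=u^{\otimes l}T$. For such $T$ the
matrix
\begin{equation}\label{Phi}
\Phi_w(T)=w^{\otimes l}\,T\,(w^{\otimes k})^*
\end{equation}
is invariant, hence scalar. We call the system $\Phi_w$ the \emph{structure
tensor} of the frame. It satisfies $\Phi_w(T^*)=\Phi_w(T)^*$. The group $GL(r)$
acts on such systems by
$$(g\Phi)(T)=g^{\otimes l}\,\Phi(T)\,(g^{\otimes k})^{-1},$$
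and $\Phi_{gw}=g\Phi_w$ for unitary $g$.

As $u$ is self-conjugate, there is an element of $\Mor(0,2)$ which, read as a
square matrix $R$, is invertible and satisfies $uRu^t=R$. Put $R'=\Phi_w(R)$, so
that $wRw^t=R'$ and $Rw^t=w^*R'$. The rows of $w$ are linearly independent, so
$R'$ is invertible. We obtain
\begin{equation}\label{conj}
\bar w=R'^*\,w\,(R^*)^{-1},\qquad w^tR'^{-1}w=R^{-1}.
\end{equation}

\begin{pro}\label{pro:iso}
Let $w,w'$ be frames with $r$ rows in torsors $Z,Z'$.

\smallskip
(i) There is an isomorphism $Z\to Z'$ taking $w$ to $w'$ iff $\Phi_w=\Phi_{w'}$.

\smallskip
(ii) The torsors are isomorphic iff $\Phi_w$ and $\Phi_{w'}$ lie in one orbit of
$U(r)$, or equivalently of $GL(r)$.
\end{pro}
\begin{proof}
(\emph i) Necessity is clear. Suppose $\Phi_w=\Phi_{w'}$, and let
$Y\subseteq Z\oplus Z'$ be spanned by the entries of $W^{\otimes k}$, $k\geq0$,
where $W=(w,w')$. By \eqref{conj} it is an invariant $*$-subalgebra. If $T$ runs
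over an orthonormal basis of $\Mor(0,k)$, then
\begin{equation}\label{erg}
(\id\otimes h)F(W^{\otimes k})=W^{\otimes k}\sum_TTT^*=\sum_T\Phi_w(T)T^*.
\end{equation}
So the invariant elements of $Y$ are scalars. If the surjection $Y\to Z$ had a
kernel, the kernel would contain the entries of a multiplet $(0,b')\neq0$. Then
$(0,b'b'^*)$ would be an invariant element of $Y$ which is not a scalar. Thus
$Y\to Z$ is bijective, and so is $Y\to Z'$.

(\emph{ii}) The assertion for $U(r)$ follows from (\emph i). Suppose
$\Phi_{w'}=g\Phi_w$ with $g\in GL(r)$. Taking adjoints gives
$\Phi_w=g^*\Phi_{w'}$. Hence $g^*g$ fixes $\Phi_w$, and by functional calculus
so does $|g|$. The unitary $g|g|^{-1}$ therefore takes $\Phi_w$ to $\Phi_{w'}$.
\end{proof}

\section{Rigidity of Torsors}

We keep the matrix group $G$, the representation $u$ and a frame $w$ with $r$
rows in a torsor $Z$.

\begin{lem}\label{lem:kac}
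If $G$ is of Kac type and $r=d$, then $\bar w$ is unitary.
\end{lem}
\begin{proof}
We can choose $R$ unitary. Since $w^{\otimes2}$ is unitary, the identities
$wRw^t=R'$ and $w^tR'^{-1}w=R^{-1}$ show that $R'$ and $R'^{-1}$ both have
squared Hilbert--Schmidt norm $d$. The $d$ singular values $s_i$ of $R'$ thus
satisfy $\sum(s_i^2+s_i^{-2})=2d$, so they all equal $1$. Now use \eqref{conj}.
\end{proof}

Let $D$ be an algebra with a trace $\tau$. A homomorphism $\pi\colon Z\to D$
will be called \emph{admissible} in either of the following cases.

\smallskip
(\emph a) $D$ is a $*$-algebra, $\tau$ is a faithful state, and $\pi$ preserves
the involution.

\smallskip
(\emph b) $G$ is of Kac type. Nothing further is required of $D$, $\tau$ or
$\pi$.

\smallskip
Case (\emph a) of the next lemma is a familiar argument; compare \cite{So,BCE}.

\begin{lem}\label{lem:biunitary}
Let $\pi$ be admissible, $v=\pi(w)$ and $v'=\pi(w^*)$. Then $r=d$ and
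\begin{equation}\label{bi}
vv'=v'v=1,\qquad v^tv'^t=v'^tv^t=1.
\end{equation}
\end{lem}
\begin{proof}
The first two equations are clear, and they give
$r=\sum\tau(v_{ij}v'_{ji})=\sum\tau(v'_{ji}v_{ij})=d$. Case (\emph b) now
follows from Lemma~\ref{lem:kac}.

In case (\emph a) we must show that $\bar v$ is unitary. This property is
unaffected if $v$ is multiplied on either side by scalar unitaries. By
\eqref{conj} and the singular value decompositions of $R$ and $R'$, we may
therefore assume that $(a_i^{1/2}v_{ij}^*b_j^{-1/2})$ is unitary for some
$a_i,b_j>0$. Put $p_{ij}=\tau(v_{ij}^*v_{ij})$. Both $(p_{ij})$ and
$(p_{ij}a_i/b_j)$ are doubly stochastic. Concavity of the logarithm gives
$$\sum_ip_{ij}\log a_i\leq\log b_j,\qquad
\sum_jp_{ij}\log b_j^{-1}\leq\log a_i^{-1}.$$
Summing, we get $\sum\log a_i\leq\sum\log b_j\leq\sum\log a_i$, so equality
holds throughout. By strict concavity, $a_i=b_j$ whenever $p_{ij}\neq0$, that
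is, whenever $v_{ij}\neq0$. The unitary matrix above is therefore $\bar v$.
\end{proof}

Let $L\subseteq D$ be a finite-dimensional subspace. Let $X_L$ be the set of
pairs $(v,v')$ of $d\times d$ matrices with entries in $L$ which satisfy
\eqref{bi}, and for which
$$\Psi_v(T)=v^{\otimes l}\,T\,(v^{\otimes k})^{-1}$$
is a scalar matrix for all $k,l$ and all $T\in\Mor(k,l)$.

\begin{pro}\label{pro:rigid}
The systems $\Psi_v$, for $(v,v')\in X_L$, lie in finitely many orbits of
$GL(d)$.
\end{pro}
\begin{proof}
Write $v_{(j)}$ for $v$ acting on the $j$-th tensor factor. Then
$v^{\otimes k}=v_{(1)}\cdots v_{(k)}$, with inverse $v'_{(k)}\cdots v'_{(1)}$.
So $X_L$ is the common zero set of a family of polynomials on a
finite-dimensional space. It is an affine variety, and hence a finite union of
connected smooth submanifolds. It suffices to show that the orbit of $\Psi_v$ is
constant along any smooth path $(v(s),v'(s))$ in $X_L$.

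For $y\in D$, the trace property and \eqref{bi} give
\begin{equation}\label{inv}
\sum_m\tau(v_{im}\,y\,v'_{mj})=\tau\Bigl(\sum_mv'_{mj}v_{im}\,y\Bigr)
=\delta_{ij}\tau(y).
\end{equation}
Put $a=\dot vv'$, and let $\xi=\tau(a)\in M_d(\C)$, with $\tau$ applied to each
entry. We have
$$a^{[k]}:=\Bigl(\frac{d}{ds}v^{\otimes k}\Bigr)(v^{\otimes k})^{-1}
=\sum_{j=1}^kv_{(1)}\cdots v_{(j-1)}\,a_{(j)}\,v'_{(j-1)}\cdots v'_{(1)}.$$
In each term, the matrix standing between $v_{(1)}$ and $v'_{(1)}$ is the
identity on the first factor. By \eqref{inv} this outer pair can be removed
under $\tau$. Removing the pairs one after another, we find
$$\tau(a^{[k]})=\xi^{[k]}:=\xi_{(1)}+\dots+\xi_{(k)}.$$

Differentiating the definition of $\Psi_v$ gives
$\dot\Psi_v(T)=a^{[l]}\Psi_v(T)-\Psi_v(T)a^{[k]}$. Since $\Psi_v(T)$ is scalar,
applying $\tau$ yields
$$\dot\Psi_v(T)=\xi^{[l]}\Psi_v(T)-\Psi_v(T)\xi^{[k]}.$$
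Let $g(s)\in GL(d)$ solve $\dot g=\xi g$, $g(0)=1$. The last equation says that
$g(s)^{-1}\Psi_{v(s)}$ does not depend on $s$.
\end{proof}

\begin{thm}\label{thm:finite}
Let $G$ be a compact matrix quantum group.

\smallskip
(i) For each $n\geq1$, only finitely many torsors, up to isomorphism, have a
$*$-representation of dimension $n$.

\smallskip
(ii) Let $D$ be an algebra of at most countable dimension, with a trace. Only
countably many torsors, up to isomorphism, have an admissible homomorphism into
$D$.
\end{thm}
\begin{proof}
Let $\pi\colon Z\to D$ be admissible, and suppose that the entries of $v=\pi(w)$
and $v'=\pi(w^*)$ lie in $L$. By Lemma~\ref{lem:biunitary} and \eqref{Phi}, we
have $(v,v')\in X_L$ and $\Psi_v=\Phi_w$. Propositions~\ref{pro:rigid}
and~\ref{pro:iso} leave finitely many possibilities for $Z$. For (\emph i) take
$L=D=M_n(\C)$. For (\emph{ii}) exhaust $D$ by a sequence of subspaces $L$.
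\end{proof}

\section{Local Triviality \& Classification}

We first introduce the sets over which matrix points will be required.

\begin{defn}
A nonempty set $Y\subseteq M$ is \emph{thick} if every real smooth function on
$M$ which takes only countably many values on $Y$ is constant.
\end{defn}

Bump functions show that thick sets are dense. If $f$ is not constant, then
$df\neq0$ on some open set, where the level sets of $f$ are hypersurfaces. So
$Y$ is thick provided that in no nonempty open set can it be covered by
countably many hypersurfaces. In particular, sets of full measure and residual
sets are thick.

Now $G$ is an arbitrary compact quantum group. For a finite set
$I\subseteq\Irr G$, let $\A_I$ be the Hopf $*$-subalgebra generated by the
entries of the members of $I$. It defines a matrix group $G_I$. By
Lemma~\ref{lem:dual}, the algebra $F^{-1}(\B\otimes\A_I)$ defines a principal
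$G_I$-space $P_I$, which is fibred if $P$ is.

The next statement is an analogue of the Fischer--Grauert theorem \cite{FG}.

\begin{pro}\label{pro:FG}
Let $P$ be fibred and let $Y\subseteq M$ be thick. Suppose that, for each finite
$I$, the fibres of $P_I$ over $Y$ fall into countably many isomorphism classes.
Then $P$ is locally trivial.
\end{pro}
\begin{proof}
By Proposition~\ref{pro:A} we may assume that $G$ is a matrix group and $P=P_I$.
The bundle $E_u$ has constant rank $r$. Near each point choose a smooth
orthonormal frame $w(x)$, and put $\Phi_x=\Phi_{w(x)}$. Let $\Phi_x^N$ be the
restriction of $\Phi_x$ to the spaces $\Mor(k,l)$ with $k,l\leq N$. It is a
smooth function of $x$ with values in a finite-dimensional representation of
$U(r)$.

Let $p$ be a real $U(r)$-invariant polynomial on that representation. The
function $x\mapsto p(\Phi_x^N)$ does not depend on the frames, so it is smooth
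on all of $M$. It takes countably many values on $Y$, and is therefore constant.
Invariant polynomials separate the orbits of a compact group. Hence, for a fixed
$x_0$ and any $x$, the sets
$$\{g\in U(r):\ g\Phi^N_{x_0}=\Phi^N_x\}$$
are nonempty. They are compact and decrease with $N$, so $\Phi_x$ lies in the
orbit of $\Phi_{x_0}$.

Let $K\subseteq U(r)$ be the stabilizer of $\Phi_{x_0}$. Closed subgroups of
$U(r)$ satisfy the descending chain condition, so $K$ is the stabilizer of
$\Phi^N_{x_0}$ for some $N$. The orbit of $\Phi^N_{x_0}$ is a compact
submanifold diffeomorphic to $U(r)/K$. Locally we can thus write
$\Phi_x^N=g(x)\Phi_{x_0}^N$ with $g(x)\in U(r)$ smooth. The choice of $N$ then
gives $\Phi_x=g(x)\Phi_{x_0}$.

The frames $g(x)^*w(x)$ all have structure tensor $\Phi_{x_0}$. By
Proposition~\ref{pro:iso} they define isomorphisms $\B_{x_0}\to\B_x$. These
depend smoothly on $x$, because every multiplet is a polynomial in the entries
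of a frame.
\end{proof}

For a torsor $Z$, the group $K=\Aut(Z)$ is a closed subgroup of the product of
the unitary groups of the multiplet spaces. So it is a classical compact group,
and a Lie group if $G$ is a matrix group. A classical principal $K$-bundle $Q$
over $M$ is given by a cocycle $g_{UV}\colon U\cap V\to K$ on a finite open
cover, which is smooth in every finite-dimensional representation of $K$. Let
$Q[Z]$ be the algebra of all families
$$b_U\in S(U)\otimes Z,\qquad b_U=g_{UV}b_V\ \text{ on }U\cap V.$$
It is a locally trivial principal $G$-space. To check \eqref{dual}, use the rows
of $\chi_Uw$, where $w$ is a frame of $Z$ and the real functions $\chi_U$ are
supported in $U$ with $\sum\chi_U^2=1$.

\begin{thm}\label{thm:main}
Let $G$ be a compact quantum group, and let $P$ be a principal $G$-space over
$M$ such that $M_P$ is thick.

\smallskip
(i) The space $P$ is locally trivial. In particular $S(M)$ is central in $\B$,
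and $M_P=M$.

\smallskip
(ii) Up to isomorphism, these spaces are exactly the spaces $Q[Z]$, where $Z$ is
a torsor with a finite-dimensional $*$-representation and $Q$ is a classical
principal $\Aut(Z)$-bundle over $M$. The isomorphism classes of $Z$ and $Q$ form
a complete invariant of $P$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:fibred}, $P$ is fibred. Matrix points of $P$ restrict to
matrix points of $P_I$. By Theorem~\ref{thm:finite}~(\emph i), the fibres of
$P_I$ over $M_P$ fall into countably many classes. Proposition~\ref{pro:FG} now
gives (\emph i).

The typical fibre $Z$ is isomorphic to a fibre over $M_P$, so it has a
finite-dimensional $*$-representation. Local trivializations differ by a smooth
$\Aut(Z)$-valued cocycle, and by \eqref{PW} they identify $\B$ with $Q[Z]$.
Conversely, a representation of $Z$ gives matrix points of $Q[Z]$ over every
point. An isomorphism $Q[Z]\to Q'[Z']$ induces isomorphisms of the fibres which
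depend smoothly on the point. Hence it exists precisely when $Z\cong Z'$ and the
cocycles are cohomologous.
\end{proof}

For a matrix group, the bundles of \cite{D1} are the spaces $Q[\A]$; see
\cite[Propositions 2.4, 2.7, 2.9]{D1}. They can now be recognized as follows.

\begin{cor}\label{cor:classical}
A principal $G$-space $P$ is locally trivial with typical fibre $\A$ iff $M_P$
is thick and $P$ has at least one classical point. Such spaces are classified by
classical principal $G_{cl}$-bundles over $M$.
\end{cor}
\begin{proof}
Necessity follows by using the counit in each fibre. Conversely, the typical
fibre $Z$ given by Theorem~\ref{thm:main} has a $*$-character $\chi$. The
equivariant $*$-homomorphism $(\chi\otimes\id)F\colon Z\to\A$ takes a frame $w$
for any representation $u$ to the frame $\chi(w)u$. So it is an isomorphism.
Finally, every automorphism $\beta$ of the torsor $\A$ equals
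$(\epsilon\beta\otimes\id)\phi$, which identifies $\Aut(\A)$ with $G_{cl}$.
\end{proof}

Matrix points are automatic for a large class of $C^*$-algebras. An action
$F\colon B\to B\otimes C(G)$ is called free if $(B\otimes1)F(B)$ spans a dense
subspace. By \cite[Theorem 0.4]{BDH}, the subalgebra $\B=F^{-1}(B\otimes\A)$ of
a free action satisfies (\emph{ps3}).

\begin{thm}\label{thm:typeI}
Let a compact matrix quantum group $G$ act freely on a unital $C^*$-algebra $B$
of type I. Suppose that the fixed-point algebra is central and equals $C(X)$,
with $X$ connected. Then $\B\cong Q[Z]$, formed with continuous functions, for a
torsor $Z$ and a topological principal $\Aut(Z)$-bundle $Q$ over $X$. If $B$ has
a character, then $Z=\A$ and $\Aut(Z)=G_{cl}$.
\end{thm}
\begin{proof}
For $x\in X$, the ideal $\mathfrak m_x$ of the central subalgebra $C(X)$ lies in
a maximal ideal of $B$. The quotient is simple, unital and of type I, so it is a
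matrix algebra. Thus there are matrix points over every $x$.

Section 2 and the matrix case of Proposition~\ref{pro:FG} remain valid with
$C(X)$ in place of $S(M)$ and ``continuous'' in place of ``smooth''. Thickness
is replaced by the fact that a continuous real function with countable range on
a connected space is constant. The proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:classical} then apply.
\end{proof}

The second part of Theorem~\ref{thm:finite} reaches fibres which have no
finite-dimensional representations. It shows that local triviality can be read
off from the algebras of the fibres, with the action forgotten.

\begin{thm}\label{thm:abstract}
Let $\Irr G$ be countable, let $P$ be fibred, and let $Z$ be one of its fibres.

\smallskip
(i) Suppose that $Z$ has a tracial state. Then $P$ is locally trivial iff its
fibres over a thick set are isomorphic to $Z$ as $*$-algebras.

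\smallskip
(ii) Suppose that $G$ is of Kac type and that each $E_v$ has rank $d_v$. Then
$P$ is locally trivial iff its fibres over a thick set are isomorphic to $Z$ as
algebras.
\end{thm}
\begin{proof}
Necessity is clear. For sufficiency we apply
Theorem~\ref{thm:finite}~(\emph{ii}) to each $G_I$, and then
Proposition~\ref{pro:FG}. Note that $Z$ has at most countable dimension.

For (\emph i), let $D$ be the quotient of $Z$ by the $*$-ideal
$\{z:\tau(z^*z)=0\}$. The induced trace is faithful, so the given isomorphisms
yield admissible homomorphisms into $D$.

For (\emph{ii}), take $D=Z$; we only need a trace. Put $\tau=(\id\otimes h)F$.
Let $w$ be a frame for an irreducible $v$. Lemma~\ref{lem:kac}, applied to a
self-conjugate representation containing $v$, shows that $\bar w$ is unitary.
The orthogonality relations for $v$ then give
$$\tau(w_{ij}w_{kl}^*)=\delta_{ik}\delta_{jl}/d_v=\tau(w_{kl}^*w_{ij}).$$
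For entries of frames of inequivalent irreducible representations, both sides
vanish. So $\tau$ is a trace.
\end{proof}

\section{Examples}

The two examples below show that the hypotheses of Theorems~\ref{thm:main}
and~\ref{thm:abstract} are needed.

\subsection{Noncommutative Tori}

Let $G=\mathbb T^2$ and $\dim M\geq1$. For a real smooth function $\theta$ on
$M$, let $\B$ be generated by the central subalgebra $S(M)$ and two unitaries
$a,b$ with
$$ab=e^{2\pi i\theta}ba.$$
The torus acts by rescaling $a$ and $b$. This is a fibred principal space
$P_\theta$; compare \cite{ENO}. The scalar $aba^*b^*$ is an invariant of a fibre
as a torsor. So $P_\theta$ is locally trivial only when $\theta$ is constant.

Clock and shift matrices give matrix points wherever $\theta$ is rational, and
determinants show that there are none elsewhere. Classical points lie over
$\theta^{-1}(\mathbb Z)$. Thus $\theta=1/2$ gives a space covered by
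Theorem~\ref{thm:main} which has no classical points. For a Morse function
$\theta$, matrix points exist over a dense set of codimension one, and local
triviality fails.

In fact thickness is exactly the right condition.

\begin{pro}
If $Y\subseteq M$ is not thick, there is a principal $\mathbb T^2$-space $P$
with a classical point and with $Y\subseteq M_P$ which is not locally trivial.
\end{pro}
\begin{proof}
Take a nonconstant real smooth function $f$ and a countable nonempty set
$\{t_1,t_2,\dots\}\subseteq f(M)$ containing $f(Y)$. Choose compactly supported
smooth functions $\beta_n$ on $\mathbb R$ with $\beta_n(t_n)=1$ and
$\beta_n(t_m)=0$ for $m<n$. Inductively choose $c_n$ such that
$\|c_n\beta_n\|_{C^n}<2^{-n-1}$ and $t_n+\sum_{m\leq n}c_m\beta_m(t_n)$ is
rational. The function $\psi(t)=t+\sum_nc_n\beta_n(t)$ is smooth, strictly
increasing and rational at each $t_n$. Take $P=P_\theta$ with
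$\theta=\psi\circ f-\psi(t_1)$.
\end{proof}

\subsection{Isomorphic Algebras with Varying Torsors}

We now show that Theorem~\ref{thm:abstract} fails for fibres without a trace.
The construction uses weighted graphs, in the spirit of \cite{DY}.

\begin{pro}\label{pro:counter}
There are a compact matrix quantum group $G$ and a fibred principal $G$-space
over the circle which is not locally trivial, although $\B\cong S(M)\otimes Z$
as a $*$-algebra over $S(M)$.
\end{pro}
\begin{proof}
Index the basis of $\C^5$ by $\mathbb Z_5$. Let $K\subset SU(5)$ be generated by
the diagonal subgroup and the cyclic shift. Each element of $K$ is a monomial
matrix whose nonzero entries have product $1$.

Consider two oriented graphs on the vertex set $\mathbb Z_5$. The graph
$\mathcal E$ has the eight edges $(0,j)$ and $(j,0)$, where $j=1,\dots,4$. The
graph $\mathcal E'$ has two loops $[a,1]$, $[a,2]$ at each vertex $a$. Write
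$s(f)$, $t(f)$ and $\bar f$ for the source, target and reverse of an edge. Let
$$T\colon\C^5\otimes\C^{\mathcal E}\otimes\C^5\to\C^{\mathcal E}$$
send $\delta_{s(f)}\otimes\delta_f\otimes\delta_{t(f)}$ to $\delta_f$, and all
other basis vectors to zero. Define $T'$ in the same way for $\mathcal E'$. With
$\kappa_{(0,j)}=2^{-1/2}$ and $\kappa_{(j,0)}=2^{1/2}$, put
$$R=\sum_{f\in\mathcal E}\kappa_f\,\delta_f\otimes\delta_{\bar f},\qquad
R'=\sum_{e\in\mathcal E'}\delta_e\otimes\delta_e.$$

\emph{The group.} Let $\A$ be the universal $*$-algebra generated by the entries
of unitary matrices $v$ and $y$, of sizes $5$ and $8$, such that $v$ satisfies
the relations of the defining representation of $K$, and
$$y^{\otimes2}R=R,\qquad T(v\otimes y\otimes v)=yT.$$
Both generators have conjugates: $\bar v\subset v^{\otimes4}$, and $R$ makes $y$
self-conjugate because $\kappa_f\kappa_{\bar f}=1$. By Tannaka--Krein duality
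\cite{W}, $\A$ defines a compact matrix quantum group $G$. All intertwiners
between tensor words in $v$ and $y$ are obtained from $R$, $T$ and the
$K$-intertwiners by linear combinations, compositions, tensor products and
adjoints.

\emph{The torsor.} Let $Z$ be the universal $*$-algebra generated by the entries
of unitary matrices $\tilde v$ and $\tilde y$, of sizes $5\times5$ and
$10\times8$, such that $\tilde v$ satisfies the relations of $K$, and
\begin{equation}\label{Zrel}
\tilde y^{\otimes2}R=R',\qquad T'(\tilde v\otimes\tilde y\otimes\tilde v)=\tilde yT.
\end{equation}
The formulas $F_Z(\tilde v)=\tilde vv$ and $F_Z(\tilde y)=\tilde yy$ define an
action of $G$ on $Z$.

We exhibit a $*$-representation of $Z$. Let
$\Hs=\bigoplus_{a\in\mathbb Z_5}\Hs_a$, with separable infinite-dimensional
summands and corresponding projections $p_a$. Put $\tilde v_{ab}=p_{a-b}$. This
is a sum of evaluations at powers of the shift, so it satisfies the relations of
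$K$. Let $\sigma_1,\dots,\sigma_4$ be the identity and the three Pauli matrices.
Separately for each $a$, choose identifications $\Hs_a=\C^2\otimes\ell^2$ and
$\Hs_{a-j}=\ell^2$ for $j=1,\dots,4$. Define
$$\tilde y_{[a,m],(0,j)}\colon\Hs_{a-j}\to\Hs_a,\quad
\eta\mapsto2^{-1/2}\sigma_j\delta_m\otimes\eta,\qquad
\tilde y_{[a,m],(j,0)}=2^{1/2}\,\tilde y_{[a,m],(0,j)}^{\,*},$$
with value zero on the other summands. Then
\begin{equation}\label{supp}
\tilde y_{[a,m],f}=p_{a-s(f)}\,\tilde y_{[a,m],f}\,p_{a-t(f)},
\end{equation}
and this is the second relation in \eqref{Zrel}. The unitarity of $\sigma_j$ and
the identities $\sum_j\sigma_jC\sigma_j^*=2\Tr(C)1$,
$\Tr(\sigma_j^*\sigma_k)=2\delta_{jk}$ give
$$\sum_f\tilde y_{[a,m],f}\,\tilde y_{[a,m'],f}^{\,*}=\delta_{mm'}1,\qquad
\sum_m\tilde y_{[a,m],f}^{\,*}\,\tilde y_{[a,m],f'}=\delta_{ff'}\,p_{a-t(f)}.$$
Rows belonging to different vertices $a$ are orthogonal by \eqref{supp}. So
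$\tilde y$ is unitary. Since $\tilde y_{ef}^{\,*}=\kappa_f\tilde y_{e\bar f}$,
the first relation in \eqref{Zrel} is the equation $\tilde y\tilde y^*=1$.

In particular $Z\neq0$. It is spanned by the entries of tensor words in
$\tilde v$ and $\tilde y$. The matrices \eqref{Phi} are scalar for the
generating intertwiners, hence for all intertwiners. As in \eqref{erg}, the
invariant elements of $Z$ are scalars. Unitarity of the tensor words gives
\eqref{dual}, and the representation on $\Hs$ gives positivity. So $Z$ is a
torsor.

\emph{The family.} Put
$g_\theta=\operatorname{diag}(e^{4i\theta},e^{-i\theta},e^{-i\theta},e^{-i\theta},e^{-i\theta})\in K$.
Every edge of $\mathcal E$ has exactly one end at $0$, so
$$T(g_\theta\otimes1\otimes g_\theta)=e^{3i\theta}T.$$
Hence $\alpha_\theta(v)=g_\theta vg_\theta^*$ and $\alpha_\theta(y)=y$ define
Hopf $*$-automorphisms of $\A$. For $M=\mathbb R/2\pi\mathbb Z$, let $G$ act on
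$\B=S(M)\otimes Z$ by $(\id\otimes\alpha_\theta)F_Z$ over the point $\theta$.
This is a fibred principal space, with frames $\tilde vg_\theta$ and $\tilde y$
over $\theta$. In these frames the structure tensor fixes all $K$-intertwiners
and takes $T$ to $e^{-3i\theta}T'$.

Suppose that the fibres over $\theta$ and $\theta'$ are isomorphic torsors. The
isomorphism changes the two frames by scalar unitaries $k$ and $m$. The matrix
$k$ fixes all $K$-intertwiners, so $k\in K$ by Tannaka duality. Moreover
$$T'(k\otimes m\otimes k)=\lambda\,mT',\qquad\lambda=e^{\pm3i(\theta-\theta')}.$$
Given a vertex $a$, choose a loop $e$ at $a$ and a loop $f$, at some vertex $b$,
with $m_{ef}\neq0$. The corresponding entry of this equation reads
$k_{ab}^2=\lambda$. So each of the five nonzero entries of $k$ has square
$\lambda$, and $\lambda^5=1$. Each fibre is therefore isomorphic to only
finitely many others, and the space is not locally trivial.
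\end{proof}

The torsor $Z$ has no trace, because it carries a unitary $10\times8$ matrix. We
also point out a conflict with the literature. Conjugation by a classical point
fixes the class of every torsor, so all but finitely many $\alpha_\theta$ are
outer. This does not agree with \cite[Theorem 2.7]{CP}, which asserts that the
outer automorphism group of every compact matrix quantum group is discrete. For
this reason we have verified the example directly. Nothing here relies on
\cite{CP}.

\appendix
\section{General Structure Groups}

Here we supply the reduction used in Proposition~\ref{pro:FG}. The letters $I,J$
denote finite subsets of $\Irr G$.

\begin{pro}\label{pro:A}
Let $P$ be fibred. If every $P_I$ is locally trivial, then so is $P$.
\end{pro}
\begin{proof}
Fix $x_0$, and put $Z=\B_{x_0}$ and $K=\Aut(Z)$. Let $Z_I$ be the fibre of $P_I$
over $x_0$. An isomorphism $Z\to\B_x$ is determined by the unitaries
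$E_v(x_0)\to E_v(x)$, $v\in\Irr G$, which it induces. The set $Q_x$ of all such
isomorphisms is the inverse limit of the corresponding sets for the spaces
$P_I$. These are compact and nonempty, so $Q_x\neq\emptyset$. The group $K$ acts
simply transitively on $Q_x$.

Let $K^I$ and $Q^I$ be the projections of $K$ and $Q=\bigsqcup_xQ_x$ to the
coordinates in $I$. For $J\supseteq I$, the projections of $\Aut(Z_J)$ to these
coordinates form a decreasing family of closed subgroups of a compact Lie group.
Their intersection is $K^I$, so one of them equals $K^I$. For this $J$, the set
$Q^I$ is the image of the smooth principal bundle attached to $P_J$. Hence $Q^I$
is a smooth principal $K^I$-bundle over $M$.

Let $U\subseteq M$ be a coordinate ball. Consider families $s=(s_v)_{v\in\Sigma}$,
$\Sigma\subseteq\Irr G$, of smooth unitary trivializations of $E_v$ over $U$,
such that the restriction $s_I$ to each finite $I\subseteq\Sigma$ is a section
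of $Q^I$. By Zorn's lemma there is a maximal family. Suppose that some $v$ is
not in $\Sigma$.

For finite $I\subseteq\Sigma$, let $N_I$ be the kernel of
$K^{I\cup\{v\}}\to K^I$, regarded as a closed subgroup of the unitary group of
$E_v(x_0)$. These groups decrease with $I$, so there is a smallest one, $N_J$.
The pull-back of $Q^{J\cup\{v\}}\to Q^J$ along $s_J$ is a smooth principal
$N_J$-bundle over the ball $U$. It therefore has a smooth section $s_v$.

For finite $I$ with $J\subseteq I\subseteq\Sigma$, the analogous pull-back along
$s_I$ is contained in this bundle and has the same structure group. So the two
coincide, and $s_v$ extends the family. This contradicts maximality. Thus
$\Sigma=\Irr G$, and $s(x)\in Q_x$ for all $x\in U$ by compactness. This is the
required local trivialization.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDH} Baum P F, De Commer K and Hajac P M, \emph{Free actions of compact
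quantum groups on unital $C^*$-algebras}, Doc Math \textbf{22}, 825--849 (2017)
\bibitem{BDV} Bichon J, De Rijdt A and Vaes S, \emph{Ergodic coactions with large
multiplicity and monoidal equivalence of quantum groups}, Commun Math Phys
\textbf{262}, 703--728 (2006)
\bibitem{BCE} Brannan M, Chirvasitu A, Eifler K, Harris S, Paulsen V, Su X and
Wasilewski M, \emph{Bigalois extensions and the graph isomorphism game}, Commun
Math Phys \textbf{375}, 1777--1809 (2020)
\bibitem{BK} Budzy\'nski R J and Kondracki W, \emph{Quantum principal fiber
bundles: topological aspects}, arXiv:hep-th/9401019
\bibitem{CP} Chirvasitu A and Patri I, \emph{Topological automorphism groups of
compact quantum groups}, arXiv:1701.03885
\bibitem{DY} De Commer K and Yamashita M, \emph{Tannaka--Kre\u\i n duality for
compact quantum homogeneous spaces II}, J Reine Angew Math \textbf{708},
143--171 (2015)
\bibitem{D1} \DJ ur\dj evi\'c M, \emph{Geometry of quantum principal bundles I},
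Commun Math Phys \textbf{175}, 457--520 (1996)
\bibitem{D2} \DJ ur\dj evi\'c M, \emph{Geometry of quantum principal bundles II},
Rev Math Phys \textbf{9}, 531--607 (1997)
\bibitem{ENO} Echterhoff S, Nest R and Oyono-Oyono H, \emph{Principal
non-commutative torus bundles}, Proc London Math Soc \textbf{99}, 1--31 (2009)
\bibitem{EtNO} Etingof P, Nikshych D and Ostrik V, \emph{On fusion categories},
Ann of Math \textbf{162}, 581--642 (2005)
\bibitem{FG} Fischer W and Grauert H, \emph{Lokal-triviale Familien kompakter
komplexer Mannigfaltigkeiten}, Nachr Akad Wiss G\"ottingen, 89--94 (1965)
\bibitem{NT} Neshveyev S and Tuset L, \emph{Compact Quantum Groups and Their
Representation Categories}, Soc Math France (2013)
\bibitem{NY} Neshveyev S and Yamashita M, \emph{Classification of non-Kac compact
quantum groups of $SU(n)$ type}, arXiv:1405.6574
\bibitem{SW} Schwieger K and Wagner S, \emph{Part III, Free actions of compact
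quantum groups on $C^*$-algebras}, arXiv:1701.05895
\bibitem{So} So\l tan P M, \emph{Quantum Bohr compactification}, Illinois J Math
\textbf{49}, 1245--1270 (2005)
\bibitem{V} Verdon D, \emph{Unitary transformations of fibre functors},
arXiv:2004.12761
\bibitem{W} Woronowicz S L, \emph{Tannaka--Krein duality for compact matrix
pseudogroups. Twisted $SU(N)$ groups}, Invent Math \textbf{93}, 35--76 (1988)
\end{thebibliography}
\end{document}
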